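\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\fh{\mathfrak{h}}
\def\eps{\varepsilon}

\begin{document}

\title{Almost sure exponential growth\\ for the stochastic wave equation\\
with fractional noise of index $1/4<H\leq 1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the stochastic wave equation on $\bR$ with an affine multiplicative noise, white in time and fractional in space with index $1/4<H\leq 1/2$. Space-time white noise is included. We prove that the almost sure Lyapunov exponent exists, is the same for all non-trivial bounded H\"older initial data, and is strictly positive. For compactly supported data we obtain a growth rate along every ray inside the light cone. For white noise, the rate at speed $\nu$ is a positive constant times $\sqrt{1-\nu^2}$. We also prove almost sure exponential growth in norm for bi-Lipschitz nonlinear coefficients. The Green function of the equation changes sign, and the main step is to show that its cancellations are invisible on the exponential scale.
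\end{abstract}

\noindent {\em MSC 2020:} Primary 60H15; secondary 37H15, 60H07, 60K35

\vspace{3mm}

\noindent {\em Keywords:} stochastic wave equation; hyperbolic Anderson model; fractional Brownian motion; almost sure Lyapunov exponent; shape theorem

\section{Introduction}

Our subject is the large time behaviour of a single trajectory of the stochastic wave equation
\begin{equation}
\left\{\begin{array}{rcl}
\displaystyle \frac{\partial^2 u}{\partial t^2}(t,x) & = & \displaystyle \frac{\partial^2 u}{\partial x^2}(t,x)+\sigma(u(t,x))\dot{X}(t,x), \quad t>0, \ x \in \bR, \\[2ex]
u(0,x) & = & u_0(x), \qquad \displaystyle \frac{\partial u}{\partial t}(0,x) \ = \ v_0(x).
\end{array}\right. \label{wave} \tag{SWE}
\end{equation}
The Gaussian noise $\dot X$ is white in time. In space it is the derivative of a fractional Brownian motion of index $H\in(1/4,1/2]$. Unless stated otherwise, $\sigma(r)=ar+b$, and $u_0,v_0$ are bounded and uniformly $H$-H\"older continuous. Under these hypotheses, Balan, Jolis and Quer-Sardanyons \cite{BJQ15} proved existence and uniqueness for $H<1/2$. The case $H=1/2$, which is space-time white noise, is classical \cite{walsh}. We always use the continuous modification of $u$.

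If $a\neq 0$, the constant $-b/a$ is a solution. Our main result says that all other solutions grow exponentially, at one deterministic rate.

\begin{theorem}
\label{main}
There is an even concave function $\gamma:(-1,1)\to(0,\infty)$, depending only on $H$, with the following properties. Let $a\neq 0$, assume that $u_0+b/a$ and $v_0$ are not both identically zero, and put $\gamma_a=|a|^{2/(2H+1)}\gamma$.

(a) For every $x\in\bR$, almost surely,
$$\lim_{t\to\infty}\frac1t\log\max_{t\leq s\leq t+1}|u(s,x)|=\lim_{t\to\infty}\frac1t\log\max_{s\leq t,\,|y|\leq t}|u(s,y)|=\gamma_a(0).$$
Moreover, $t^{-1}\log|u(t,x)|\to\gamma_a(0)$ in probability, and almost surely as $t\to\infty$ outside a random set of finite Lebesgue measure.

(b) If $u_0+b/a$ and $v_0$ have compact support, then for all $x\in\bR$ and $|\nu|<1$,
$$\lim_{t\to\infty}\frac1t\log\max_{t\leq s\leq t+1}|u(s,x+\nu s)|=\gamma_a(\nu)\quad\mbox{a.s.},$$
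and $t^{-1}\log|u(t,x+\nu t)|\to\gamma_a(\nu)$ in the two senses stated in (a).

(c) If $H=1/2$, then $\gamma(\nu)=\gamma(0)\sqrt{1-\nu^2}$.
\end{theorem}

The maxima over $[t,t+1]$ and the exceptional sets allow for the zeros of $u$. Part (a) applies to the hyperbolic Anderson model, where $\sigma(r)=r$, $u_0=1$ and $v_0=0$. The parabolic Anderson model behaves in the opposite way. For white noise its second moment grows exponentially, but the solution itself decays exponentially \cite{BG99,ACQ11}.

The strict positivity of $\gamma$ comes from a second result, which does not need linearity. Let $W^s$ be the $L^2$-Sobolev space of order $s$ on $\bR$, and set
$$\beta=\tfrac12-H\in[0,\tfrac14),\qquad \cE=W^{\beta}\times W^{\beta-1}.$$

\begin{theorem}
\label{growth}
Assume that $\sigma(0)=0$ and that, for some $0<\ell\leq L$,
$$\ell|r-r'|\leq|\sigma(r)-\sigma(r')|\leq L|r-r'|\quad\mbox{for all } r,r'\in\bR.$$
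There are $c,C>0$, depending only on $H,\ell,L$, such that every $\cE$-valued solution $U=(u,\partial_tu)$ of \eqref{wave} with deterministic $U(0)\in\cE\setminus\{0\}$ satisfies
$$E\|U(t)\|_{\cE}^{-2}\leq Ce^{-2ct}\|U(0)\|_{\cE}^{-2},\qquad \liminf_{t\to\infty}\frac1t\log\|U(t)\|_{\cE}\geq c\quad\mbox{a.s.}$$
\end{theorem}

Solutions are understood in the mild It\^o sense. With $G_t(x)=\frac12 1_{\{|x|\leq t\}}$, this means that
\begin{equation}
\label{mild}
u(t,x)=w(t,x)+\int_0^t\int_{\bR}G_{t-s}(x-y)\,\sigma(u(s,y))\,X(ds,dy),
\end{equation}
where $w(t,x)=\frac12(u_0(x+t)+u_0(x-t))+(G_t*v_0)(x)$. The $\cE$-valued form of this equation is given in Section \ref{sec-phase}.

Earlier work on the growth of $u$ in time concerns moments. Dalang and Mueller \cite{DM09} established intermittency for a hyperbolic Anderson model in dimension three. For white noise on the line, moment bounds were obtained in \cite{CJKS13,CD15}, and \cite{CJKS13} also studies the almost sure behaviour as $|x|\to\infty$ at a fixed time. For $1/4<H<1/2$, exponential growth of the second moment was proved in \cite{BJQ17}, together with the necessity of $H>1/4$. The second moment exponent was identified in \cite{BS19}. We refer to \cite{LHW22} for well-posedness with nonlinear $\sigma$, and to \cite{WXZ26} for recent exact asymptotics with time-independent rough noise.

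Moment estimates bound a typical trajectory from above. As the parabolic model shows, they do not bound it from below. To our knowledge, neither the existence nor the sign of the almost sure exponent was known for \eqref{wave}, even for white noise.

For parabolic equations, almost sure exponents are constructed by superadditivity \cite{CM94,CMS02}. The Green function is a sum of positive weights over paths, so forcing the paths through a given point can only decrease it. For the wave equation the weights have both signs, and this argument is not available. The same obstacle occurs for directed polymers with signed or complex weights, which were solved on trees in \cite{DES93}.

We overcome it in three steps.
\begin{enumerate}
\item The contribution of the paths through a point is the Malliavin derivative of the Green function at that point.
\item As a function of the noise in a very thin time strip, the Green function is close to a polynomial of low degree. By the Carbery--Wright inequality \cite{CW01}, it is therefore rarely much smaller than its derivative.
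\item Two causally related points are joined by a broken light ray, along which the Green function is constant. This supplies an a priori lower bound.
\end{enumerate}
The outcome is Theorem \ref{no-cancel}. Over a time span $T$, the Green function between two points is, in absolute value, within a factor $\exp(O(T^{2/3}))$ of its maximum over all intermediate pairs of points.

From there we use ideas from percolation theory: a variance argument of Kesten and Hammersley \cite{kesten,hammersley}, and, for part (c), the area-preserving symmetry familiar from longest increasing subsequences \cite{AD95}. The Carbery--Wright inequality was combined with Malliavin calculus, for a different purpose, in \cite{NP13}.

Theorem \ref{growth} is an infinite-dimensional counterpart of the instability of an oscillator with a random frequency \cite{furstenberg,APW86}. We prove it with a Lyapunov function \cite{khasminskii}, which contains a cross term of the kind used in hypocoercivity \cite{villani}. The key observation concerns the critical Sobolev norm of order $H$. The noise feeds this norm at a logarithmically divergent rate, while the martingale fluctuations of the norm have no such divergence.

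We do not compute $\gamma(0)$, and we do not decide whether it is strictly smaller than half the second moment exponent.

Section \ref{sec-noise} introduces the noise and the Green function. Theorem \ref{main} is proved in Section \ref{sec-main}. Theorem \ref{growth} is proved in Section \ref{sec-growth}, which does not depend on Section \ref{sec-main}. Appendix \ref{app-product} contains a product estimate, and Appendix \ref{app-tools} states three standard inequalities.

Finally, some notation. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\widehat f(\xi)=\int e^{-i\xi x}f(x)dx$. For a function on a subset $A$ of a Euclidean space,
$$[f]_{\alpha}=\sup_{0<|z-z'|\leq1}\frac{|f(z)-f(z')|}{|z-z'|^\alpha},\qquad \|f\|_{C^\alpha(A)}=\sup_A|f|+[f]_\alpha.$$
The constants $c,C,C_p$ may change from line to line. They never depend on the large parameter $T$. An event holds {\em with overwhelming probability} (w.o.p.) if its complement has probability $O(T^{-m})$ for every $m$, uniformly in the points and regions which appear in the statement.

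\section{The noise and the Green function}
\label{sec-noise}

Section \ref{sec-X} lists the properties of the noise that we need. In Section \ref{sec-K} we construct the Green function and estimate its moments. Section \ref{sec-id} gives its backward equation and its Malliavin derivative. In Sections \ref{sec-K} to \ref{sec-rate} we take $\sigma(r)=r$.

\subsection{The noise}
\label{sec-X}

Let $\mu(d\xi)=c_H|\xi|^{2\beta}d\xi$, where $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. Let $\fh$ be the completion of $C_c^\infty(\bR)$ for the norm $\|f\|_{\fh}^2=\int|\widehat f|^2d\mu$. The noise $X$ is an isonormal Gaussian process on $\cH=L^2(\bR;\fh)$; it is convenient to allow negative times. Its law is invariant under translations, and under reflection of either variable. Its restrictions to disjoint time intervals are independent.

If $H=1/2$, then $\fh=L^2(\bR)$. If $H<1/2$, then
\begin{equation}
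\label{gagliardo}
\|f\|_{\fh}^2=\frac{H(1-2H)}{2}\int_{\bR^2}|f(x)-f(y)|^2|x-y|^{2H-2}dxdy
\end{equation}
(see \cite{BJQ15}). By Sobolev's inequality, $\fh$ embeds in $L^{1/H}(\bR)$. Hence, if $f$ is supported in an interval of length $2T$ with $T\geq1$,
\begin{equation}
\label{sobolev}
\int_{\bR}f(x)^2dx\leq CT\|f\|_{\fh}^2.
\end{equation}
The It\^o integral of a predictable $\fh$-valued process $f$ is a continuous local martingale with quadratic variation $\int\|f(s)\|_{\fh}^2ds$ \cite{BJQ15}. Backward It\^o integrals are defined by reversing time.

\begin{lemma}
\label{interval}
If $I$ is an interval of length $h$, then
$$\|1_If\|_{\fh}\leq Ch^H(1+h)^{1/4}\|f\|_{C^{1/4}(I)}.$$
If $f$ is random and $p\geq2$, the $L^p(\Omega)$-norm of the left-hand side satisfies the same bound, with $f$ viewed on the right as an $L^p(\Omega)$-valued function.
\end{lemma}

\noindent {\bf Proof:} The case $H=1/2$ is immediate. Otherwise we use \eqref{gagliardo} and
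$$\int_I\int_{I^c}|x-y|^{2H-2}dydx=Ch^{2H},\qquad \int_{I^2}|x-y|^{2H-3/2}dxdy=Ch^{2H+1/2}.$$
The last integral converges because $H>1/4$. For random $f$, apply Minkowski's inequality in $L^{p/2}(\Omega)$ first. \qed

\subsection{The Green function}
\label{sec-K}

Points of the plane are denoted by $z=(t,x)$, $z'=(t',x')$ and $\zeta=(s,y)$. We write $z\leq z'$ if $|x'-x|\leq t'-t$. The {\em diamond} $[z,z']=\{\zeta:z\leq\zeta\leq z'\}$ is a rectangle in the coordinates $(t-x,t+x)$. Its {\em sides} are measured in these coordinates, and its {\em height} is $t'-t$. A {\em slice} of a set is its section at a fixed time.

A {\em region of size $T$} is a non-empty intersection of a diamond of height at most $T$ with a strip $[t_1,t_2]\times\bR$. A region $R$ is compact and convex, and $[z,z']\subset R$ for all $z,z'\in R$. We will often use the following fact.

\medskip
\noindent {\bf (G)} {\em If $|z-z'|\leq r$, then at each time the slices of $\{\zeta\leq z\}$ and $\{\zeta\leq z'\}$ differ by at most two intervals, each of length at most $2r$.}
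\medskip

Let $\cC$ be the half-plane $\{s\geq0\}$ or the cone $\{\zeta\geq0\}$. For a predictable field $f$ on $\cC$, put
$$\cI f(z)=\frac12\int 1_{\{\zeta\in\cC,\ \zeta\leq z\}}f(\zeta)X(d\zeta),\qquad z\in\bR^2.$$
Using the half-plane in the first series and the cone in the second, we set
\begin{equation}
\label{series}
u=\sum_{n\geq0}\cI^nw,\qquad K(0,\cdot)=\sum_{n\geq0}\cI^n1.
\end{equation}
The partial sums of the first series are the Picard iterates, so its sum is the solution of \eqref{mild}. We define $K(z,\cdot)$ in the same way, with the cone $\{\zeta\geq z\}$. Thus
\begin{equation}
\label{forward}
K(z,z')=1+\frac12\int_{[z,z']}K(z,\zeta)X(d\zeta),\qquad z,z'\in\bR^2.
\end{equation}
In particular, $K(z,z')=1$ when $[z,z']$ has empty interior. The Green function of \eqref{wave} is $\frac12K(z,z')1_{\{z\leq z'\}}$.

\begin{lemma}
\label{moments}
The series \eqref{series} converge in $L^p(\Omega)$ for every $p\geq2$. Let $Y$ be $u$ or $K(0,\cdot)$, let $T\geq1$, and let $z,z'$ be points of the domain of $Y$ with $t,t'\leq T$.

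(a) We have $\|Y(z)\|_p\leq e^{C_pT}$. If $|z-z'|\leq1$, then
$$\|Y(z)-Y(z')\|_p\leq e^{C_pT}|z-z'|^H.$$

(b) Let $J$ be a time interval of length $\delta$. Write $Y(z)=\sum_kF_k$ for the chaos decomposition with respect to the noise in $J\times\bR$, the rest of the noise being held fixed. Then
$$\sum_{k\geq0}(c/\delta)^kEF_k^2\leq e^{CT}.$$

(c) If $z\geq0$ and one side of $[0,z]$ is at most $\exp(-T^{1/8})$, then $|K(0,z)|\geq1/2$ w.o.p.

(d) For small $t$, $\|u(t,x)-w(t,x)\|_2\leq Ct^{1/2}\sup_{s\leq t}\|w(s,\cdot)\|_{C^{1/4}(\bR)}$.
\end{lemma}

\noindent {\bf Proof:} Let $|f|_s$ be the $C^{1/4}$-norm of $f(s,\cdot)$ on the slice of $\cC$, as an $L^p(\Omega)$-valued function. The Burkholder--Davis--Gundy inequality, Lemma \ref{interval} and (G) give, for $|z-z'|\leq1$,
\begin{align}
\label{incr}
\|\cI f(z)-\cI f(z')\|_p^2&\leq C_p|z-z'|^{2H}\int_0^{T}|f|_s^2ds,\\
\label{recursion}
|\cI f|_t^2&\leq C_p\int_0^t(1+t-s)^2|f|_s^2ds.
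\end{align}
For $\lambda\geq2$ and $r\geq0$ we have $(1+r)^2e^{-2\lambda r}\leq e^{-\lambda r}$. So $\cI$ has squared operator norm at most $C_p/\lambda$ for the norm $\sup_te^{-\lambda t}|f|_t$. Also, $|w|_t\leq C(1+t)$ and $[w]_H<\infty$ on the half-plane. Taking $\lambda$ large gives the convergence and (a).

For (b), take $p=2$ and multiply the noise in $J\times\bR$ by a constant $\theta$. This replaces $Y(z)$ by $\sum_k\theta^kF_k$. The squared norm of the modified operator is at most $C(1/\lambda+\theta^2\delta)$. This is less than $1/4$ if $\lambda$ is large and $\theta^2=c/\delta$ with $c$ small. Now (b) follows by orthogonality.

For (c), put $h=\exp(-T^{1/8})$ and replace $\cC$ by $[0,z]$. All slices have length at most $h$, so \eqref{recursion} improves to $|\cI f|_t^2\leq CTh^{2H-1/2}\sup_s|f|_s^2$. For large $T$ we obtain $\|K(0,z)-1\|_2^2\leq CTh^{2H-1/2}$, and Chebyshev's inequality applies.

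Part (d) follows by iterating \eqref{recursion} on $[0,t]$. \qed

\subsection{Time reversal and the Malliavin derivative}
\label{sec-id}

The $n$-th term of $K(z,z')$ is the multiple Wiener integral of the kernel
\begin{equation}
\label{kernel}
2^{-n}1_{\{z\leq\zeta_1\leq\cdots\leq\zeta_n\leq z'\}}.
\end{equation}
For $u(z')$, the condition $z\leq\zeta_1$ is replaced by the factor $w(\zeta_1)1_{\{s_1\geq0\}}$. Integrating the variables in the opposite order, we obtain the backward It\^o equations
\begin{align}
\label{backward}
K(z,z')&=1+\frac12\int_{[z,z']}K(\zeta,z')X(d\zeta),\\
\label{backward-u}
u(z')&=w(z')+\frac12\int_{\{\zeta\leq z',\ s\geq0\}}w(\zeta)K(\zeta,z')X(d\zeta).
\end{align}
By time reversal, Lemma \ref{moments}(a) also holds in the first variable of $K$. Kolmogorov's criterion gives versions of $K$ and $u$ which are locally H\"older continuous of any order less than $H$. For a region $R$ of size $T$, it also gives
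\begin{equation}
\label{crude}
E\|K\|_{C^{1/4}(R\times R)}\leq e^{CT},\qquad E\|u\|_{C^{1/4}(R)}\leq e^{CT},
\end{equation}
where $R\subset[0,T]\times\bR$ in the second bound.

The Malliavin derivative $D$ (see \cite{nualart}) takes values in $\cH$, which is a space of functions of $\zeta$. For almost every $\zeta$, almost surely,
\begin{equation}
\label{derivative}
\begin{aligned}
D_\zeta K(z,z')&=\tfrac12K(z,\zeta)K(\zeta,z')1_{\{z\leq\zeta\leq z'\}},\\
D_\zeta u(z')&=\tfrac12u(\zeta)K(\zeta,z')1_{\{\zeta\leq z',\ s\geq0\}}.
\end{aligned}
\end{equation}
This factorization is known; see \cite{BHWXY} for rough noise. To check it, note that $D_\zeta$ sets one variable of \eqref{kernel} equal to $\zeta$. The kernel then splits into a chain before $\zeta$ and a chain after $\zeta$. These occupy disjoint time intervals, so the multiple integral is the product of their integrals. Summing over the two lengths gives \eqref{derivative}. The sums converge because the terms of \eqref{series} decay geometrically.

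\section{Proof of Theorem \ref{main}}
\label{sec-main}

For a region $R$, define
$$Z(R)=\max_{z,z'\in R}|K(z,z')|.$$
This quantity is at least $1$, increases with $R$, and is attained at a pair $z\leq z'$. Section \ref{sec-prelim} shows that it bounds $u$ and the H\"older norm of $K$. Section \ref{sec-cancel} shows that it also bounds a single value of $|K|$ from below. We find its growth rate in Section \ref{sec-rate}, and return to $u$ in Section \ref{sec-end}.

\subsection{Preliminary results}
\label{sec-prelim}

We call a region $R\subset[0,T]\times\bR$ {\em complete} if, for every $z'\in R$, both $w$ and $u$ vanish on $\{\zeta\leq z',\ s\geq0\}\setminus R$.

\begin{lemma}
\label{regular}
Let $R$ be a region of size $T$.

(a) W.o.p., $\|K\|_{C^{1/4}(R\times R)}\leq T^CZ(R)$.

(b) If $R$ is complete, then w.o.p. $\max_R|u|\leq T^CZ(R)$.
\end{lemma}

\noindent {\bf Proof:} {\it Step 1.} Let $\Lambda=\|K\|_{C^{1/4}(R\times R)}\geq1$. Take $z,z',z''\in R$ with $r=|z'-z''|\leq1$. By \eqref{forward}, $K(z,z')-K(z,z'')$ is the terminal value of a continuous martingale. By (G) and Lemma \ref{interval}, its quadratic variation is at most $CTr^{2H}\Lambda^2$. By \eqref{backward}, the same is true for increments in the first variable.

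Fix $\alpha\in(1/4,H)$ and $q\geq1$. By \eqref{stopped}, the increments of the field $K1_{\{\Lambda\leq q\}}$ over distance $r\leq1$ have $L^p(\Omega)$-norm at most $C_pT^{1/2}qr^H$. For large $p$, \eqref{kolmogorov} and Markov's inequality give
$$P\big([K]_\alpha>T^2q,\ \Lambda\leq q\big)\leq C_pT^{-p},$$
where the seminorm is taken on $R\times R$. By \eqref{crude}, w.o.p. $\Lambda\leq e^{CT}$. We sum over the $O(T)$ relevant values $q=2^k$ and find that $[K]_\alpha\leq2T^2\Lambda$ w.o.p. On this event, for all $r\in(0,1]$,
$$\Lambda\leq3r^{-1/4}Z(R)+r^{\alpha-1/4}[K]_\alpha\leq3r^{-1/4}Z(R)+2T^2r^{\alpha-1/4}\Lambda.$$
Choosing $r$ with $2T^2r^{\alpha-1/4}=1/2$ proves (a).

\smallskip
\noindent {\it Step 2.} If $R$ is complete, equation \eqref{mild} at a point of $R$ involves only values of $u$ in $R$. The argument of Step 1, with $1+\|u\|_{C^{1/4}(R)}$ in place of $\Lambda$, shows that w.o.p.
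$$\|u\|_{C^{1/4}(R)}\leq T^C\big(1+\max_R|u|\big).$$
Hence there is a deterministic net $R'\subset R$, with at most $T^{C}$ points, such that $\max_R|u|\leq1+2\max_{R'}|u|$ w.o.p.

For $z'\in R'$, Lemma \ref{interval} shows that the integral in \eqref{backward-u} has quadratic variation at most $CT^5\Lambda^2$. Using \eqref{stopped} and summing over $q=2^k$ as before, we get $|u(z')|\leq T^4\Lambda$ w.o.p. A union bound over $R'$ and part (a) give (b). \qed

\subsection{Control of the cancellations}
\label{sec-cancel}

The next result replaces the positivity of the path weights.

\begin{proposition}
\label{key}
Consider one of the following two situations:

(i) $Y=K(z,\cdot)$, and $Q=[z,z']$ is a diamond of height at most $T$;

(ii) $Y=u$, and $Q=\{\zeta\leq z',\ s\geq0\}$ with $0\leq t'\leq T$.

\noindent Then, for all large $T$, the inequality
\begin{equation}
\label{triangle}
|Y(z')|+e^{-T}\geq e^{-3T^{2/3}}\,|Y(\zeta)|\,|K(\zeta,z')|
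\end{equation}
fails on a set of points $\zeta\in Q$ whose expected area is at most $\exp(-T^{1/4})$.
\end{proposition}

\noindent {\bf Proof:} Put $F=Y(z')$ and $\delta=\exp(-T^{2/3})$. Fix a time interval $J$ of length $\delta$, and write $F=\sum_kF_k$ as in Lemma \ref{moments}(b).

\smallskip
\noindent {\it Step 1.} Let $n=\lceil C_1T^{1/3}\rceil$ and $\Pi=\sum_{k\leq n}F_k$. For large $T$ and $k\geq1$ we have $(1+k)(\delta/c)^k\leq\delta^{k/2}$. If $C_1$ is large enough, it follows that
$$E|F-\Pi|^2+E\|1_JD(F-\Pi)\|_{\cH}^2=\sum_{k>n}(1+k)EF_k^2\leq e^{CT}\delta^{n/2}\leq e^{-4T}.$$
So, with probability at least $1-e^{-2T}$, both $|F-\Pi|$ and $\|1_JD(F-\Pi)\|_{\cH}$ are at most $e^{-T}$.

\smallskip
\noindent {\it Step 2.} Condition on the noise outside $J\times\bR$, and let $V^2$ be the conditional second moment of $\Pi$. Conditionally, $\Pi$ belongs to the sum of the chaoses of order at most $n$. By \eqref{CW},
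$$P(|\Pi|<\delta V)\leq Cn\delta^{1/n}\leq\exp(-cT^{1/3}).$$
The conditional mean of $\|1_JD\Pi\|_{\cH}^2$ is at most $nV^2$. Therefore
$$P(\|1_JD\Pi\|_{\cH}>V/\delta)\leq n\delta^2.$$
Together with Step 1, this shows that
\begin{equation}
\label{DF}
\|1_JDF\|_{\cH}\leq2\delta^{-2}\big(|F|+e^{-T}\big)
\end{equation}
with probability at least $1-\exp(-cT^{1/3})$.

\smallskip
\noindent {\it Step 3.} On the event \eqref{DF}, relations \eqref{derivative} and \eqref{sobolev} give
$$\int_{Q\cap(J\times\bR)}|Y(\zeta)K(\zeta,z')|^2d\zeta\leq CT\delta^{-4}\big(|F|+e^{-T}\big)^2.$$
Where \eqref{triangle} fails, the integrand exceeds $\delta^{-6}(|F|+e^{-T})^2$. Thus, in this strip, it fails on an area of at most $CT\delta^2$. Off the event \eqref{DF}, we bound that area by $2T\delta$. We cover $Q$ by at most $2T/\delta$ strips. The total expected area is at most $CT^2(\delta+\exp(-cT^{1/3}))$, which proves the claim. \qed

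\medskip

By Fubini's theorem, Proposition \ref{key} has the following consequence.

\medskip
\noindent {\bf (P)} {\em Every deterministic subset of $Q$ of area at least $\frac12\exp(-2T^{1/8})$ contains a deterministic point $\zeta$ at which \eqref{triangle} holds w.o.p.}

\begin{lemma}
\label{light}
If $z\leq z'$ and $t'-t\leq T$, then $|K(z,z')|\geq\exp(-4T^{2/3})$ w.o.p.
\end{lemma}

\noindent {\bf Proof:} Let $h=\exp(-T^{1/8})$. If one side of $[z,z']$ is at most $h$, use Lemma \ref{moments}(c). Otherwise, consider the diamond with both sides equal to $h$ in the left corner of $[z,z']$. It has area $h^2/2$, so we may choose $\zeta$ in it by (P). Each of $[z,\zeta]$ and $[\zeta,z']$ has a side at most $h$. By Lemma \ref{moments}(c), $|K(z,\zeta)K(\zeta,z')|\geq1/4$ w.o.p. Now apply \eqref{triangle}. \qed

\begin{theorem}
\label{no-cancel}
If $R=[z_0,z_1]$ has height at most $T$ and both sides at least $1$, then w.o.p.
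$$e^{-16T^{2/3}}Z(R)\leq|K(z_0,z_1)|\leq Z(R).$$
\end{theorem}

\noindent {\bf Proof:} Only the first inequality needs a proof. The set
$$\Delta=\{(z,z')\in R\times R:z\leq z'\}$$
is convex, has diameter at most $CT$, and has volume at least $1/16$. Shrink it by a factor $T^{-C}$ towards a point where $|K|=Z(R)$. Lemma \ref{regular}(a) then shows that, for some constant $C_2$, w.o.p. the inequality
\begin{equation}
\label{near-max}
|K(z,z')|\geq Z(R)/2
\end{equation}
holds on a subset of $\Delta$ of volume at least $T^{-C_2}$.

Call $(z,z')\in\Delta$ {\em good} if the following four inequalities hold:
\begin{gather*}
|K(z_0,z)|\geq e^{-4T^{2/3}},\qquad |K(z',z_1)|\geq e^{-4T^{2/3}},\\
|K(z_0,z')|+e^{-T}\geq e^{-3T^{2/3}}|K(z_0,z)K(z,z')|,\\
|K(z_0,z_1)|+e^{-T}\geq e^{-3T^{2/3}}|K(z_0,z')K(z',z_1)|.
\end{gather*}
By Lemma \ref{light}, Proposition \ref{key} and Fubini's theorem, the pairs which are not good have expected volume $O(T^{-m})$ for every $m$. So w.o.p. their volume is less than $T^{-C_2}$, and some good pair satisfies \eqref{near-max}.

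For this pair, the first and third inequalities give $|K(z_0,z')|\geq e^{-8T^{2/3}}Z(R)$ when $T$ is large. The term $e^{-T}$ is absorbed because $Z(R)\geq1$. The second and fourth inequalities then give the result. \qed

\subsection{Existence of the growth rate}
\label{sec-rate}

Let $\cC_0=\{(t,x):|x|<t\}$. We will also use the regions
$$R_T=\{(t,x):0\leq t\leq T,\ |x|\leq2T-t\}.$$
They have size $4T$, increase with $T$, and are complete for all initial data.

\begin{proposition}
\label{shape}
There is a concave function $g:\cC_0\to[0,\infty)$, homogeneous of degree one and even in $x$, such that for all $z_0\in\bR^2$ and $z\in\cC_0$,
\begin{equation}
\label{Z-limit}
\lim_{\lambda\to\infty}\frac1\lambda\log Z([z_0,z_0+\lambda z])=g(z)\quad\mbox{a.s.}
\end{equation}
Moreover,
\begin{equation}
\label{Z-cone}
\limsup_{T\to\infty}\frac1T\log Z(R_T)\leq g(1,0)\quad\mbox{a.s.}
\end{equation}
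\end{proposition}

\noindent {\bf Proof:} {\it Step 1.} Let ${\bf e}=(1,0)$. If both sides of $[z,z']$ are at least $2$, put
$$S(z,z')=\log Z([z,z'-{\bf e}])\geq0.$$
Suppose that $[z_0,z_1]$ and $[z_1,z_2]$ are two such diamonds, with total height at most $T$. We claim that w.o.p.
\begin{equation}
\label{super}
S(z_0,z_2)\geq S(z_0,z_1)+S(z_1,z_2)-36T^{2/3}.
\end{equation}
Indeed, (P) provides $\zeta\in[z_1-{\bf e},z_1]$ such that w.o.p.
$$|K(z_0,z_2-{\bf e})|+e^{-T}\geq e^{-3T^{2/3}}|K(z_0,\zeta)|\,|K(\zeta,z_2-{\bf e})|.$$
Apply Theorem \ref{no-cancel} to both factors. Since $[z_0,\zeta]\supset[z_0,z_1-{\bf e}]$ and $[\zeta,z_2-{\bf e}]\supset[z_1,z_2-{\bf e}]$, we obtain \eqref{super}.

\smallskip
\noindent {\it Step 2.} For a diamond of height at most $T$, \eqref{crude} gives
\begin{equation}
\label{tail}
P(S(z,z')>CT+r)\leq e^{-r},\qquad r\geq0.
\end{equation}
We may therefore take expectations in \eqref{super}, using the Cauchy--Schwarz inequality on the exceptional event. The function $m(z)=ES(0,z)$ satisfies
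\begin{equation}
\label{super-mean}
m(z+z')\geq m(z)+m(z')-C(t+t')^{2/3},\qquad 0\leq m(z)\leq Ct.
\end{equation}
Fix $z\in\cC_0$ and a large $\lambda$. Split an integer $k$ into two parts which differ by at most one, and repeat until all parts equal one. By \eqref{super-mean},
$$m(k\lambda z)\geq km(\lambda z)-C\sum_{j\geq0,\ 2^j<k}2^j(2^{1-j}k\lambda)^{2/3}\geq k\big(m(\lambda z)-C\lambda^{2/3}\big).$$
Since $m(\lambda z)$ increases with $\lambda$, it follows that
$$\liminf_{r\to\infty}\frac{m(rz)}{r}\geq\frac{m(\lambda z)}{\lambda}-C\lambda^{-1/3}.$$
Hence $g(z)=\lim_{\lambda\to\infty}m(\lambda z)/\lambda$ exists. It is finite, non-negative and homogeneous. It is superadditive by \eqref{super-mean}, and therefore concave. By reflection it is even in $x$. In particular, $g(t,x)\leq tg(1,0)$.

\smallskip
\noindent {\it Step 3.} We now use the variance argument of \cite{kesten,hammersley}. By \eqref{tail}, there is $C_0$ such that $P(S(0,\lambda z)>C_0\lambda+r)\leq e^{-\lambda-r}$ for large $\lambda$ and all $r\geq0$. Set
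$$V_\lambda=\big(C_0-S(0,\lambda z)/\lambda\big)^+\in[0,C_0].$$
Then $EV_\lambda\to C_0-g(z)$. The variables $S(0,\lambda z)$ and $S(\lambda z,2\lambda z)$ depend on the noise in disjoint time intervals. So \eqref{super} shows that w.o.p.
$$V_{2\lambda}\leq\tfrac12(V_\lambda+V_\lambda')+C\lambda^{-1/3},$$
where $V'_\lambda$ is an independent copy of $V_\lambda$. Squaring and taking expectations, we get
$$EV_{2\lambda}^2\leq EV_\lambda^2-\tfrac12{\rm Var}(V_\lambda)+C\lambda^{-1/3}.$$
This telescopes along $\lambda_k=2^k\lambda$, so $\sum_k{\rm Var}(V_{\lambda_k})<\infty$.

For any $\eta>0$ and large $k$,
$$S(0,\lambda_kz)\leq\log Z([0,\lambda_kz])\leq S(0,(1+\eta)\lambda_kz).$$
Chebyshev's inequality now gives, for all $\lambda,\eps>0$,
\begin{equation}
\label{summable}
\sum_{k}P\Big(\big|\lambda_k^{-1}\log Z([0,\lambda_kz])-g(z)\big|>\eps\Big)<\infty.
\end{equation}
By the Borel--Cantelli lemma, \eqref{Z-limit} holds along $(2^{k/j})_{k\geq1}$ for every integer $j\geq1$. Monotonicity in $\lambda$ gives the full limit.

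\smallskip
\noindent {\it Step 4.} Fix $\eps>0$. Any pair $z\leq z'$ in $R_1$ lies on a segment from $(0,y)$ to $(1,y')$, with $|y-y'|\leq1$ and $|y|,|y'|\leq3$. Round $y,y'$ to nearest points $\bar y,\bar y'$ of $\eps\mathbb{Z}$. Then $z$ and $z'$ belong to
$$[(-2\eps,\bar y),(1+2\eps,\bar y')].$$
There are finitely many such diamonds $Q_i$. Each has height $1+4\eps$ and positive sides, and $Z(R_T)\leq\max_iZ(TQ_i)$.

The probabilities in \eqref{summable} are unchanged if the diamonds are translated. So along each sequence $T=2^{k/j}$, the upper limit in \eqref{Z-cone} is almost surely at most $(1+4\eps)g(1,0)$. We use the monotonicity of $Z(R_T)$, and let $j\to\infty$ and $\eps\to0$. \qed

\subsection{Conclusion of the proof}
\label{sec-end}

We set $\gamma(\nu)=g(1,\nu)$. This function is even, concave and non-negative. In Steps 1 to 4 we still take $\sigma(r)=r$.

\smallskip
\noindent {\it Step 1. Upper bounds.} Apply Lemma \ref{regular}(b) to $R_n$ for integer $n$. By the Borel--Cantelli lemma and \eqref{Z-cone},
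\begin{equation}
\label{upper1}
\limsup_{t\to\infty}\frac1t\log\max_{s\leq t,\,|y|\leq t}|u(s,y)|\leq\gamma(0)\quad\mbox{a.s.}
\end{equation}

Suppose now that the data are supported in $[-A,A]$, and put $z_0=(-A,0)$. Then $w$ vanishes outside $\{\zeta\geq z_0\}$, and by \eqref{series} so does $u$. Hence the regions
$$[z_0,z_0+(n+C)(1,\nu)]\cap\{s\geq0\}$$
are complete. If $C=C(A,x,\nu)$ is large, the $n$-th region contains every point $(t,x+\nu t)$ with $t\leq n$ at which $u\neq0$. Lemma \ref{regular}(b) and \eqref{Z-limit} yield
\begin{equation}
\label{upper2}
\limsup_{t\to\infty}\frac1t\log|u(t,x+\nu t)|\leq\gamma(\nu)\quad\mbox{a.s.}
\end{equation}

\smallskip
\noindent {\it Step 2. Lower bounds.} Here the data need not have compact support. Fix $x$ and $|\nu|<1$. For large $t$, put $z'=(t,x+\nu t)$, $T=t$ and $h=\exp(-T^{1/8})$.

If $u_0\not\equiv0$, choose $y_0$ with $u_0(y_0)\neq0$. Otherwise choose $y_0$ with $v_0(y_0)\neq0$. By (P), there is a point $\zeta\in[h,2h]\times[y_0-h,y_0+h]$ at which \eqref{triangle} holds w.o.p. for $Y=u$. Lemma \ref{moments}(d) gives
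$$|w(\zeta)|\geq c,\qquad\|u(\zeta)-w(\zeta)\|_2\leq Ch^{1/2}$$
in the first case, and
$$|w(\zeta)|\geq ch,\qquad\|u(\zeta)-w(\zeta)\|_2\leq Ch^{3/2}$$
in the second. In both cases $|u(\zeta)|\geq ch/2$ w.o.p.

Let $z_0=(1,y_0)$. For a constant $C=C(x,y_0,\nu)$ and large $t$, the diamond $[\zeta,z']$ contains $[z_0,z_0+(t-C)(1,\nu)]$. By \eqref{triangle} and Theorem \ref{no-cancel}, w.o.p.
\begin{equation}
\label{lower}
|u(t,x+\nu t)|\geq e^{-20t^{2/3}}Z\big([z_0,z_0+(t-C)(1,\nu)]\big).
\end{equation}
By \eqref{Z-limit}, the right-hand side is almost surely $\exp(\gamma(\nu)t+o(t))$. The probability that \eqref{lower} fails tends to zero and is integrable in $t$. So the set of times at which it fails has finite measure almost surely. For large $t$, this set cannot contain $[t,t+1]$. Together with \eqref{upper1} and \eqref{upper2}, this proves all the limits in (a) and (b).

\smallskip
\noindent {\it Step 3. Positivity.} Let $\varphi(t,x)=K(0,(t,x))1_{\{|x|\leq t\}}$. By \eqref{forward}, $\varphi$ solves \eqref{mild} with $w=2G$. By Lemma \ref{interval}, for $T\geq2$,
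$$\sup_{s\leq T}\|\varphi(s)\|_{W^\beta}\leq CT\|K\|_{C^{1/4}(R_T\times R_T)}.$$
Testing \eqref{mild} against smooth functions and using the stochastic Fubini theorem, we see that $U=(\varphi,\partial_t\varphi)$ is an $\cE$-valued solution in the sense of \eqref{mild-E} below. Its initial value is $(0,2\delta_0)\in\cE$, where $\delta_0$ is the Dirac mass.

Let $\eps>0$. By Lemma \ref{regular}(a) and \eqref{Z-cone}, with probability tending to one,
$$\int_0^T\|\varphi(s)\|_{W^\beta}^2ds\leq e^{2(\gamma(0)+\eps)T}.$$
Stop the stochastic integral in \eqref{mild-E} when the left-hand side reaches this level. The stopped integral has second moment at most $CT^2e^{2(\gamma(0)+\eps)T}$ in $\cE$. Hence
$$P\big(\|U(T)\|_{\cE}\leq e^{(\gamma(0)+2\eps)T}\big)\to1.$$
Theorem \ref{growth} forces $\gamma(0)\geq c>0$. Since $\gamma$ is concave and non-negative, $\gamma(\nu)\geq(1-|\nu|)\gamma(0)>0$.

\smallskip
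\noindent {\it Step 4. White noise.} For $r>0$, the map
$$(t-x,t+x)\mapsto\big(r(t-x),r^{-1}(t+x)\big)$$
preserves area and the order $\leq$. If $H=1/2$, it preserves the law of the noise, and by \eqref{kernel} also the law of $K$. For a suitable $r$, it sends the point $(t,x)=(1,\nu)$ to $(\sqrt{1-\nu^2},0)$. Part (c) follows from \eqref{Z-limit}.

\smallskip
\noindent {\it Step 5. General affine coefficients.} Let $\lambda=|a|^{-2/(2H+1)}$. The noise $\dot X(\lambda t,\lambda x)$ has the law of $\lambda^{H-3/2}\dot X(t,x)$, and $-X$ has the law of $X$. Therefore $u(\lambda t,\lambda x)+b/a$ solves \eqref{wave} with $\sigma(r)=r$, non-zero data, and a noise with the same law as $X$.

Undoing the scaling in Steps 1 and 2 replaces $\gamma$ by $\gamma/\lambda=\gamma_a$. The additive constant $b/a$ does not affect the limits, because $\gamma>0$. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{growth}}
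\label{sec-growth}

In Section \ref{sec-phase} we write the equation in $\cE$. In Section \ref{sec-lyap} we construct an equivalent squared norm $N$ for which $e^{2ct}/N(U(t))$ is a supermartingale.

\subsection{The equation in the phase space}
\label{sec-phase}

Write $\mu$ also for the density $c_H|\xi|^{2\beta}$. For an even weight $\chi\geq0$ and a function $\phi$,
\begin{equation}
\label{HS}
\int_{\bR}\chi(\xi)\,\|e^{-i\xi\cdot}\phi\|_{\fh}^2\,d\xi=\int_{\bR}|\widehat\phi(\eta)|^2(\chi*\mu)(\eta)\,d\eta.
\end{equation}
If $\chi(\xi)=(1+\xi^2)^{\beta-1}$, then $(\chi*\mu)(\eta)\leq C(1+|\eta|^{2\beta})$, because $4\beta<1$. So multiplication of the noise by $\phi$ is a Hilbert--Schmidt operator into $W^{\beta-1}$, with Hilbert--Schmidt norm at most $C\|\phi\|_{W^\beta}$. By \eqref{gagliardo}, we also have $\|\sigma(u)\|_{W^\beta}\leq CL\|u\|_{W^\beta}$.

The free wave group $(\mathcal{S}_t)$ on $\cE$ satisfies $\|\mathcal{S}_t\|\leq C(1+|t|)$. An {\em $\cE$-valued solution} is a continuous adapted process $U=(u,v)$ in $\cE$ such that
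\begin{equation}
\label{mild-E}
U(t)=\mathcal{S}_tU(0)+\int_0^t\mathcal{S}_{t-s}\big(0,\sigma(u(s))X(ds,\cdot)\big).
\end{equation}
In Fourier variables, this reads
\begin{equation}
\label{modes}
d\widehat u=\widehat v\,dt,\qquad d\widehat v=-\xi^2\widehat u\,dt+\int_{\bR}e^{-i\xi y}\sigma(u(t,y))X(dt,dy).
\end{equation}
Theorem \ref{growth} applies to any such solution and does not use uniqueness.

\subsection{A Lyapunov function}
\label{sec-lyap}

{\it Step 1. Definition of $N$.} Let $\tau=2H-1/2\in(0,1/2]$, so that $\beta+\tau=H$. We use parameters
$$B\geq1,\qquad M=4(B+1),\qquad 0<\eps\leq1,\qquad \kappa\geq M,$$
which will be fixed in this order. Define the following functions of $\xi$:
\begin{equation}
\label{weights}
\omega=(M^2+\xi^2)^{1/2},\qquad n=\omega^{2H}(1+\omega^2/\kappa^2)^{-\tau},
\end{equation}
$$\chi=n/\omega^2,\qquad \psi=(B+\eps\omega^{2\beta})/\omega^2.$$
Thus $n$ is the weight of $W^H$ up to frequency $\kappa$, and that of $W^\beta$ beyond it:
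\begin{equation}
\label{n-bounds}
\tfrac12\omega^{2\beta}(\omega\wedge\kappa)^{2\tau}\leq n\leq\omega^{2\beta}(\omega\wedge\kappa)^{2\tau}.
\end{equation}
In particular, $\frac12\omega^{2\beta-2}\leq\chi\leq1/\omega$, and $\psi\leq2(B+1)\chi\leq\chi\omega/2$. Put
$$N=\int_{\bR}\Big(\chi\big(\omega^2|\widehat u|^2+|\widehat v|^2\big)+2\psi\,{\rm Re}\big(\widehat u\,\overline{\widehat v}\big)\Big)d\xi,\qquad \rho=\Big(|\widehat u|^2+\frac{|\widehat v|^2}{\omega^2}\Big)^{1/2}.$$
The bound on $\psi$ gives
\begin{equation}
\label{equiv}
\frac12\int_{\bR}n\rho^2d\xi\leq N\leq\frac32\int_{\bR}n\rho^2d\xi.
\end{equation}
For fixed parameters, $N$ is therefore equivalent to $\|U\|_{\cE}^2$.

Let $\phi=\sigma(u)$, and define $f$ by $\widehat f=\chi\widehat v+\psi\widehat u$. By \eqref{modes}, \eqref{HS} and It\^o's formula, $N$ is a continuous semimartingale with drift
\begin{equation}
\label{drift}
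\mathcal{A}=\int_{\bR}\Big(2M^2\chi\,{\rm Re}\big(\widehat u\,\overline{\widehat v}\big)+2\psi\big(|\widehat v|^2-\xi^2|\widehat u|^2\big)+(\chi*\mu)|\widehat\phi|^2\Big)d\xi
\end{equation}
and quadratic variation $d\langle N\rangle=16\pi^2\|f\phi\|_{\fh}^2\,dt$.

To justify this, first restrict the integral defining $N$ to $|\xi|\leq r$, where the generator of the wave group is bounded. Then let $r\to\infty$. Each term of \eqref{drift} is absolutely bounded by $C\|U\|_{\cE}^2$, and the noise coefficient is Hilbert--Schmidt. So all terms converge by dominated convergence.

\smallskip
\noindent {\it Step 2. The quadratic variation.} As a function of $\lambda=\omega^2$,
$$n=\lambda^\beta\Big(\frac{\lambda}{1+\lambda/\kappa^2}\Big)^{\tau}.$$
This function is positive on $(0,\infty)$, and it maps the upper half-plane to itself because $0<\beta+\tau\leq1$. It is therefore a complete Bernstein function \cite[Theorem 6.2]{SSV}. It vanishes at $0$ and is $o(\lambda)$ at infinity, so it is a positive mixture of the functions $1-e^{-r\lambda}$, $r>0$. Consequently,
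$$n(\xi)=n(0)+\int_{\bR}(1-\cos\xi h)\,\pi_0(dh)$$
for some positive measure $\pi_0$. By Plancherel's theorem, $\int n|\widehat\phi|^2$ is a positive combination of $\|\phi\|_{L^2}^2$ and the quantities $\|\phi(\cdot+h)-\phi\|_{L^2}^2$. It follows that
$$\int_{\bR}n|\widehat\phi|^2\leq L^2\int_{\bR}n\rho^2,\qquad \int_{\bR}|\widehat\phi|^2\leq L^2\int_{\bR}\rho^2.$$
Also, $|\widehat f|\leq2n\rho/\omega$. We apply Lemma \ref{product} with $\rho_1=|\widehat\phi|$ and $\rho_2=\rho$, and use \eqref{equiv}. This gives
\begin{equation}
\label{QV}
\frac{d\langle N\rangle}{dt}\leq C_*N\int_{\bR}\rho^2d\xi.
\end{equation}
The constant $C_*$ depends only on $H$ and $L$, and not on $B,M,\eps,\kappa$.

\smallskip
\noindent {\it Step 3. The drift.} If $\xi\eta\leq0$, then $|\xi-\eta|^{2\beta}\geq\frac12(|\xi|^{2\beta}+|\eta|^{2\beta})$. Hence
$$(\chi*\mu)(\eta)\geq A_\kappa+c_M|\eta|^{2\beta},$$
where
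$$A_\kappa=\frac{c_H}{4}\int_{\bR}\chi|\xi|^{2\beta}d\xi,\qquad c_M=\frac{c_H}{8}\int_{\bR}\omega^{2\beta-2}d\xi.$$
The constant $c_M>0$ does not depend on $\kappa$. On the other hand, by monotone convergence,
\begin{equation}
\label{diverge}
\lim_{\kappa\to\infty}A_\kappa=\frac{c_H}{4}\int_{\bR}\omega^{2H-2}|\xi|^{1-2H}d\xi=\infty.
\end{equation}
The lower bound on the increments of $\sigma$ gives $\|\phi\|_{L^2}\geq\ell\|u\|_{L^2}$ and $\|\phi\|_{\fh}\geq\ell\|u\|_{\fh}$. Moreover,
$$|\xi|^{2\beta}\geq\omega^{2\beta}-M,\qquad 2M^2\chi|\widehat u||\widehat v|\leq M^4|\widehat u|^2+|\widehat v|^2/\omega^2.$$
Inserting these bounds and $\xi^2\leq\omega^2$ in \eqref{drift}, we obtain
\begin{align*}
\mathcal{A}\geq{}&\int_{\bR}\Big(\ell^2A_\kappa-\ell^2c_MM-M^4-2B+(\ell^2c_M-2\eps)\omega^{2\beta}\Big)|\widehat u|^2d\xi\\
&+\int_{\bR}\big(2B-1+2\eps\omega^{2\beta}\big)\frac{|\widehat v|^2}{\omega^2}\,d\xi.
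\end{align*}

We now fix the parameters. Take $B=C_*+1$, which determines $M$. Next take $\eps=\min(1,\ell^2c_M/4)$. Finally, by \eqref{diverge}, choose $\kappa$ so that
$$\ell^2A_\kappa-\ell^2c_MM-M^4-2B\geq C_*.$$
By \eqref{n-bounds} and \eqref{equiv}, there is $c>0$ such that
\begin{equation}
\label{drift-final}
\mathcal{A}-C_*\int_{\bR}\rho^2d\xi\geq2\eps\int_{\bR}\omega^{2\beta}\rho^2d\xi\geq2cN.
\end{equation}

\smallskip
\noindent {\it Step 4. The supermartingale.} As long as $N>0$, \eqref{QV} and \eqref{drift-final} show that the drift of $1/N$ is
$$-\frac{\mathcal{A}}{N^2}+\frac1{N^3}\frac{d\langle N\rangle}{dt}\leq-\frac{2c}{N}.$$
So $e^{2ct}/N_t$, stopped when $N$ leaves $(1/j,j)$, is a supermartingale for every large $j$. The probability of leaving through $1/j$ is at most $1/(jN_0)$. Since $N$ is continuous, it almost surely never vanishes, and the stopping times tend to infinity.

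By Fatou's lemma, $e^{2ct}/N_t$ is a positive supermartingale. Its mean is at most $1/N_0$, and its paths are almost surely bounded. As $N$ is equivalent to $\|U\|_{\cE}^2$, both assertions of Theorem \ref{growth} follow. \qed

\appendix

\section{A product estimate}
\label{app-product}

\begin{lemma}
\label{product}
Let $\omega$ and $n$ be given by \eqref{weights}, with $1\leq M\leq\kappa$. For non-negative functions $\rho_1,\rho_2$ on $\bR$,
$$\Big\||\xi|^\beta\Big(\rho_1*\frac{n\rho_2}{\omega}\Big)\Big\|_{L^2}\leq C\Big(\|n^{1/2}\rho_1\|_{L^2}\|\rho_2\|_{L^2}+\|\rho_1\|_{L^2}\|n^{1/2}\rho_2\|_{L^2}\Big),$$
where $C$ depends only on $H$.
\end{lemma}

\noindent {\bf Proof:} For non-negative functions, the Cauchy--Schwarz inequality, first in $\eta'$ and then in $\eta$, gives
\begin{equation}
\label{trilinear}
\int_{\bR^2}k(\eta,\eta')f_1(\eta)f_2(\eta')f_3(\eta+\eta')\,d\eta d\eta'\leq\sup_\eta\|k(\eta,\cdot)\|_{L^2}\prod_{i=1}^3\|f_i\|_{L^2}.
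\end{equation}
The same holds with $\sup_{\eta'}\|k(\cdot,\eta')\|_{L^2}$. We test the convolution against $f_3$. Let $\eta$ be the variable of $\rho_1$ and $\eta'$ that of $\rho_2$.

On $\{|\eta'|\leq|\eta|\}$, take $f_1=n^{1/2}\rho_1$ and $f_2=\rho_2$. Here $|\eta+\eta'|\leq2\omega(\eta)$, so \eqref{n-bounds} gives
$$k(\eta,\eta')^2\leq C(\omega(\eta)\wedge\kappa)^{-2\tau}\,\omega(\eta')^{2\tau-1}\Big(1\wedge\frac{\kappa}{\omega(\eta')}\Big)^{4\tau}.$$
The right-hand side is non-increasing in $\omega(\eta')$, so we may replace $\omega(\eta')$ by $|\eta'|$. Since $\tau>0$,
$$\int_{|\eta'|\leq\omega(\eta)}|\eta'|^{2\tau-1}\Big(1\wedge\frac{\kappa}{|\eta'|}\Big)^{4\tau}d\eta'\leq C(\omega(\eta)\wedge\kappa)^{2\tau}.$$
Thus the supremum in \eqref{trilinear} is bounded.

On $\{|\eta|\leq|\eta'|\}$, take $f_1=\rho_1$ and $f_2=n^{1/2}\rho_2$. Then
$$k(\eta,\eta')\leq C\omega(\eta')^{\beta+H-1}=C\omega(\eta')^{-1/2}.$$
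Its $L^2$-norm over $\{|\eta|\leq|\eta'|\}$ is bounded uniformly in $\eta'$. \qed

\section{Three standard inequalities}
\label{app-tools}

{\it Small values of polynomials.} There is an absolute constant $C$ with the following property. If $\Pi$ belongs to the sum of the Wiener chaoses of order at most $n$, with $n\geq1$, then
\begin{equation}
\label{CW}
P\big(|\Pi|<\delta\|\Pi\|_2\big)\leq Cn\delta^{1/n},\qquad\delta>0.
\end{equation}
For polynomials in finitely many Gaussian variables, this is \cite[Theorem 8]{CW01} with $q=2n$. The constant does not depend on the number of variables, so the general case follows by approximation in $L^2(\Omega)$.

\medskip
\noindent {\it Stopped martingales.} Let $Y$ be the terminal value of a continuous martingale starting at zero, with total quadratic variation $V$. For $p\geq2$ and $r>0$,
\begin{equation}
\label{stopped}
\|Y1_{\{V\leq r^2\}}\|_p\leq C_p\,r.
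\end{equation}
This is the Burkholder--Davis--Gundy inequality for the martingale stopped when its quadratic variation exceeds $r^2$.

\medskip
\noindent {\it Kolmogorov's criterion.} Let $Y$ be a continuous field on a compact convex subset of $\bR^k$, $k\leq4$, of diameter at most $CT$, with $T\geq1$. Assume that $\|Y(z)-Y(z')\|_p\leq A|z-z'|^H$ for $|z-z'|\leq1$. If $0<\alpha<H-4/p$, then
\begin{equation}
\label{kolmogorov}
\big\|[Y]_\alpha\big\|_p\leq C_{p,\alpha}T^{4/p}A.
\end{equation}
Indeed, we extend $Y$ to $\bR^k$ through the nearest-point projection, which is $1$-Lipschitz. We then apply the usual criterion on $O(T^4)$ overlapping cubes of fixed size, and add the $p$-th moments.

\end{document}
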